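\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage[british]{babel}
\usepackage{hyperref}
\hypersetup{colorlinks=false,pdfborder={0 0 0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\1}[1]{{\mathbf 1}\{#1\}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\newcommand{\eps}{\varepsilon}
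\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\as}{\text{ a.s.}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\0}{\mathbf{0}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}

\title{Recurrence and rate of escape for the centre of mass\\ of an arbitrary random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G_n$ be the average of the first $n$ positions of a random walk on $\R^d$. We classify $G_n$ as recurrent or transient for every increment distribution. For $d=1$ we show that $G_n$ is recurrent if and only if an explicit integral of two truncated moments diverges. For $d \geq 2$ we show that, whenever the increments span $\R^d$, $\| G_n \| / (n^{1/2} \psi(n)) \to \infty$ almost surely for every non-increasing $\psi$ with $\sum_n \psi(n)^{d-1}/n < \infty$. This condition on $\psi$ is necessary for every walk with zero mean and finite variance. These results solve an open problem, and prove a sharp form of a conjecture, of Lo and Wade.
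\end{abstract}

\smallskip
\noindent
{\em Keywords:} Random walk; centre of mass; integrated random walk; recurrence criterion; rate of escape; integral test; anti-concentration.

\smallskip
\noindent
{\em 2020 Mathematics Subject Classifications:} 60G50 (Primary) 60F15, 60E15 (Secondary).

\section{Introduction and main results}
\label{sec:results}

Fix $d \in \N$, and let $X, X_1, X_2, \ldots$ be i.i.d.\ random vectors in $\R^d$. The random walk, the integrated walk, and the \emph{centre of mass} are, for $n \geq 1$,
\[ S_n := \sum_{i=1}^n X_i, \qquad Y_n := \sum_{i=1}^n S_i = \sum_{i=1}^n (n-i+1) X_i, \qquad G_n := \frac{Y_n}{n} . \]
We set $S_0 := \0$ and write $\| \cdot \|$ for the Euclidean norm. Call $G_n$ \emph{transient} if $\| G_n \| \to \infty$ a.s., and \emph{recurrent} if, a.s., every point of $\R^d$ is a limit point of $G_n$.

Answering a question of Erd\H os, Grill~\cite{Grill} showed that for simple symmetric random walk the centre of mass returns infinitely often (i.o.)\ to a neighbourhood of the origin when $d=1$, and escapes at a diffusive rate when $d \geq 2$. Lo and Wade~\cite{LW} treated more general increments. For $d=1$ they proved recurrence when $X$ is symmetric and integrable, or has zero mean and finite variance, and transience when $X$ is symmetric, lattice, and in the domain of normal attraction of a stable law of index less than $1$. For $d \geq 2$ they deduced from a local limit theorem that $\log \| G_n \| / \log n \to 1/2$, a.s., for non-degenerate lattice increments with zero mean and finite variance. They posed the problem of finding necessary and sufficient conditions for recurrence and transience, and conjectured that the exponent $1/2$ is a lower bound for every walk that is not confined to a line through the origin. We know of no later progress on either question, and here we settle both.

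We begin with $d=1$. For $x>0$ define
\[ \mu (x) := \E [ X \1{ |X| \leq x } ], \qquad v(x) := \E [ \min ( X^2, x^2 ) ], \]
and, if $\Pr (X=0) < 1$, set
\begin{equation}
\label{eq:J}
J := \int_1^\infty \frac{ v(x) }{ \bigl( v(x) + x | \mu (x) | \bigr)^2 } \, \ud x .
\end{equation}
Our first main result is the following classification.

\begin{theorem}
\label{thm:one}
Suppose that $d=1$ and $\Pr ( X = 0 ) < 1$.
\begin{itemize}
\item[(i)] If $J = \infty$, then $G_n$ is recurrent: a.s., $\liminf_{n \to \infty} | G_n - z | = 0$ for all $z \in \R$.
\item[(ii)] If $J < \infty$, then $\sum_n \Pr ( | G_n | \leq r ) < \infty$ for all $r>0$, and $G_n$ is transient.
\end{itemize}
\end{theorem}

The criterion can be compared with the one for ordinary random walks.

\begin{corollary}
\label{cor:one}
Suppose that $d=1$ and $\Pr ( X = 0 ) < 1$.
\begin{itemize}
\item[(i)] Let $U$ be uniform on $[0,1]$ and independent of $X$. Then $G_n$ is recurrent if and only if the random walk with increments distributed as $UX$ is recurrent.
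\item[(ii)] If $\E |X| < \infty$, then $G_n$ is recurrent if and only if $\E X = 0$.
\item[(iii)] If $G_n$ is recurrent, then the random walk $S_n$ is recurrent.
\end{itemize}
\end{corollary}

The converse of (iii) is false: see Example~\ref{ex:shepp}.

We turn to $d \geq 2$. The next assumption is no restriction, since one may always replace $\R^d$ by the linear span of $\supp X$.
\begin{description}
\item[(D)] The support of $X$ is not contained in a proper linear subspace of $\R^d$.
\end{description}
To show that our bound is optimal we use the following stronger assumption.
\begin{description}
\item[(M)] We have $\E [ \| X \|^2 ] < \infty$ and $\E X = \0$, and $\E [ X X^\top ]$ is positive-definite.
\end{description}

\begin{theorem}
\label{thm:escape}
Suppose that $d \geq 2$, and let $\psi : \N \to (0,\infty)$ be non-increasing.
\begin{itemize}
\item[(i)] If \textup{(D)} holds and $\sum_n n^{-1} \psi(n)^{d-1} < \infty$, then
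\[ \lim_{n \to \infty} \frac{ \| G_n \| }{ n^{1/2} \psi (n) } = \infty, \as \]
\item[(ii)] If \textup{(M)} holds and $\sum_n n^{-1} \psi(n)^{d-1} = \infty$, then
\[ \liminf_{n \to \infty} \frac{ \| G_n \| }{ n^{1/2} \psi (n) } = 0, \as \]
\end{itemize}
\end{theorem}

Applying part~(i) in the span of $\supp X$, with $\psi(n) = (\log (n+1))^{-2}$, we obtain the conjecture in~\cite[\S 1]{LW}.

\begin{corollary}
\label{cor:conjecture}
If the linear span of $\supp X$ has dimension at least two, then $G_n$ is transient, and
\[ \liminf_{n \to \infty} \frac{ \log \| G_n \| }{ \log n } \geq \frac{1}{2}, \as \]
\end{corollary}

\begin{remarks}
(i) Theorem~\ref{thm:one} and Corollary~\ref{cor:conjecture} together cover every increment distribution other than $X \equiv \0$. No moment, symmetry, lattice or regularity condition is needed.

(ii) Theorem~\ref{thm:escape} is the counterpart for $G_n$ of Kesten's theorem~\cite{Kesten} that every genuinely $d$-dimensional random walk, $d \geq 3$, escapes at least as fast as Brownian motion. For $S_n$ the exponent in the test is $d-2$ rather than $d-1$. For earlier work on simple random walk and on integrated Brownian motion see~\cite{Grill,KS}. We claim no novelty for the form of the test in those two cases; what is new is that it is sufficient for all walks, and necessary under~(M) alone.

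(iii) The main external input is an anti-concentration inequality for random permutations due to S\"oze~\cite{Soze}, who used it to bound the number of sign changes of $Y_n$ in one dimension, and hence the number of real zeros of a random polynomial. The device of producing independent signs by exchanging pairs of increments also appears in~\cite{Soze}. The function $h$ by which we measure time scales in Section~\ref{sec:one-dimension} is that of Pruitt~\cite{Pruitt}.
\end{remarks}

Section~\ref{sec:examples} evaluates the criteria in some examples. Section~\ref{sec:local} gives local estimates for $G_n$, valid for all non-degenerate increments, which take the place of the local limit theorem of~\cite{LW}. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one-dimension}, and Theorem~\ref{thm:escape} in Section~\ref{sec:transience}; these two sections are independent of each other. Appendix~\ref{sec:appendix} contains an elementary lemma on truncated moments and the proof of Corollary~\ref{cor:one}.

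Throughout, $\cF_n := \sigma (X_1, \ldots, X_n)$. The letters $c, C$ denote positive finite constants, which may depend on the law of $X$ and may change from line to line, and $f \asymp g$ means that $c g \leq f \leq C g$.

\section{Examples}
\label{sec:examples}

In the first three examples $d=1$. Recall that $v(x) = \int_0^x 2 y \Pr ( |X| > y) \, \ud y$.

\begin{example}[Tails of order about $1/x$]
If $X$ is symmetric, then $J = \int_1^\infty \ud x / v(x)$. This is the form of Shepp's criterion~\cite{Shepp62} for symmetric unimodal random walks, as Corollary~\ref{cor:one}(i) would suggest. If also $\Pr ( |X| > x ) \asymp x^{-1} (\log x)^\beta$ for large $x$, then $v(x) \asymp x (\log x)^\beta$, so $G_n$ is recurrent if and only if $\beta \leq 1$. In particular, $G_n$ is recurrent for Cauchy increments.

If instead $x \Pr ( \pm X > x ) \to c_\pm \in [0,\infty)$ with $c_+ \neq c_-$, then $v(x) \asymp x$ and $| \mu(x) | \asymp \log x$ for large $x$, and $G_n$ is transient.
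\end{example}

\begin{example}[Heavier tails]
\label{ex:heavy}
For any $X$, the integrand in~\eqref{eq:J} is at most $1/v(x)$, and $v(x) \geq x^2 \Pr ( |X| > x )$. So $G_n$ is transient whenever $\Pr ( |X| > x ) \geq x^{-\alpha}$ for some $\alpha < 1$ and all large $x$. This includes the transient examples in~\cite{LW}.
\end{example}

\begin{example}[A recurrent walk with transient centre of mass]
\label{ex:shepp}
Shepp~\cite{Shepp64} showed that, given any function $\epsilon (x) \to 0$, there is a symmetric recurrent random walk with $\Pr ( X > x ) \geq \epsilon (x)$ for all large $x$. Take $\epsilon (x) = x^{-1/2}$. Then $S_n$ is recurrent, but $|G_n| \to \infty$ a.s.\ by Example~\ref{ex:heavy}.
\end{example}

\begin{example}[Logarithmic corrections]
Suppose that $d \geq 2$ and (M) holds. Then, a.s., $\liminf_{n \to \infty} n^{-1/2} ( \log n )^\beta \| G_n \|$ is $0$ if $\beta \leq 1/(d-1)$, and is $\infty$ otherwise.
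\end{example}

\section{Local estimates}
\label{sec:local}

In this section we assume that $X$ is \emph{non-degenerate}, meaning that it is not supported on an affine hyperplane. We use two rearrangements of the increments. Exchanging pairs of nearby values spreads $G_n$ evenly over the scale $n^{1/2}$ in all $d$ directions. A uniform permutation of all the increments then accounts for any larger scale in one direction. Neither operation changes $S_n$.

By non-degeneracy we can fix $L \geq 1$ such that the matrix
\[ \E \bigl[ (X_1 - X_2) (X_1 - X_2)^\top \1{ \| X_1 - X_2 \| \leq L } \bigr] \]
has smallest eigenvalue $\lambda >0$. Given integers $n_0 \geq 0$ and $m \geq 2$, define, for $1 \leq i \leq m$,
\[ \Delta_i := ( X_{n_0+i} - X_{n_0+m+i} ) \1{ \| X_{n_0+i} - X_{n_0+m+i} \| \leq L }, \qquad \xi := \sum_{i=1}^m \Delta_i . \]
Let $\cG$ be the $\sigma$-field that records all the increments, except that it forgets the order within each pair $(X_{n_0+i}, X_{n_0+m+i})$ whose members are at distance at most $L$. Then $\cF_{n_0} \subseteq \cG$. Given $\cG$, the $\Delta_i$ are independent, and each is a known vector multiplied by a uniform random sign. In particular,
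\begin{equation}
\label{eq:xi-var}
\E [ \| \xi \|^2 \mid \cG ] \leq L^2 m .
\end{equation}
For $n \geq n_0 + 2m$, the weights of the two members of a pair in $Y_n$ differ by $m$. Hence
\begin{equation}
\label{eq:swap}
Y_n = Y_n^\circ + \frac{m}{2} \xi, \quad \text{where $Y^\circ_n$ and $S_n$ are $\cG$-measurable.}
\end{equation}
Let $\cW \in \cG$ be the event that both $\sum_{i \leq m/2} \Delta_i \Delta_i^\top$ and $\sum_{i > m/2} \Delta_i \Delta_i^\top$ have smallest eigenvalue at least $\lambda m/4$. Each sum has at least $m/3$ bounded i.i.d.\ terms, so Hoeffding's inequality, applied to each entry, gives
\begin{equation}
\label{eq:W}
\Pr ( \cW^{\mathrm{c}} ) \leq C \re^{-cm} .
\end{equation}

\begin{lemma}
\label{lem:signs}
The following hold on $\cW$, with constants that do not depend on $n_0$ or $m$.
\begin{itemize}
\item[(i)] For all $r \geq 1$ and $\bz \in \R^d$,
\[ \Pr ( \| \xi - \bz \| \leq r \mid \cG ) \leq C ( r/\sqrt{m} )^d \exp \{ ( r - \| \bz \| ) / \sqrt{m} \} . \]
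\item[(ii)] For each $K \geq 1$ there are $c_K, C_K \in (0,\infty)$ such that
\[ \Pr ( \| \xi - \bz \| \leq r \mid \cG ) \geq c_K ( r / \sqrt{m} )^d \]
whenever $\| \bz \| \leq K \sqrt{m}$ and $C_K m^{-1/2} \leq ( r/\sqrt{m} )^d \leq 1$.
\end{itemize}
\end{lemma}
\begin{proof}
All probabilities in this proof are conditional on $\cG$. Write $\xi = \xi' + \xi''$, the sums over $i \leq m/2$ and over $i > m/2$. We use Esseen's inequality~\cite{Esseen}: a random vector in $\R^d$ with characteristic function $\phi$ lies in a given ball of radius $r$ with probability at most $C r^d \int_{\| \bt \| \leq 1/r} | \phi (\bt) | \, \ud \bt$. Since $| \cos y | \leq \re^{-y^2/2}$ for $|y| \leq 1$, for $r \geq L$ this gives
\[ \sup_{\bz} \Pr ( \| \xi' - \bz \| \leq r ) \leq C r^d \int_{\R^d} \re^{- \lambda m \| \bt \|^2 / 8} \, \ud \bt \leq C ( r / \sqrt{m} )^d . \]
The bound extends to $r \geq 1$ on increasing $C$. Also, Hoeffding's inequality implies that $\Pr ( \| \xi' \| \geq t ) \leq C \re^{-2t/\sqrt{m}}$ for all $t \in \R$. The same two bounds hold for $\xi''$. If $\| \xi - \bz \| \leq r$, then one of $\xi', \xi''$ has norm at least $(\| \bz \| - r)/2$. Applying the tail bound to that one and the concentration bound to the other gives~(i), by independence.

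The covariance matrix $\Sigma$ of $\xi$ has all its eigenvalues in $[ \lambda m/2, L^2 m ]$. By the multivariate Berry--Esseen theorem~\cite{Bentkus}, the law of $\xi$ and the centred normal law with covariance $\Sigma$ differ on any convex set by at most $C \sum_i \| \Sigma^{-1/2} \Delta_i \|^3 \leq C m^{-1/2}$. On the ball of radius $(K+1) \sqrt{m}$ about $\0$, the normal density is at least $m^{-d/2}$ times a positive constant depending on $K$. This gives~(ii).
\end{proof}

Let $\cE_n$ be the $\sigma$-field generated by the symmetric functions of $X_1, \ldots, X_n$. The next lemma reduces small-ball estimates to the scale $n^{1/2}$.

\begin{lemma}
\label{lem:smooth}
Suppose that $n \geq 4$ and $1 \leq r \leq 4 \sqrt{n}$. Then
\begin{equation}
\label{eq:concentration}
\sup_{\bz} \Pr ( \| G_n - \bz \| \leq r ) \leq C ( r/\sqrt{n} )^d + C \re^{-cn} .
\end{equation}
Moreover, for any $\cE_n$-measurable $\Theta \in [0,1]$,
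\begin{equation}
\label{eq:smooth}
\E [ \Theta \1{ \| G_n \| \leq r } ] \leq C ( r/\sqrt{n} )^d \, \E \bigl[ \Theta \, \re^{- \| G_n \| / \sqrt{n}} \bigr] + C \re^{-cn} .
\end{equation}
\end{lemma}
\begin{proof}
Take $n_0 = 0$ and $m = \lfloor n/2 \rfloor$, so that $\cE_n \subseteq \cG$. By~\eqref{eq:swap}, $G_n = G^\circ + \theta \xi$, where $G^\circ$ is $\cG$-measurable and $\theta = m/(2n) \in [1/5,1/4]$. On $\cW$, Lemma~\ref{lem:signs}(i) yields
\[ \Pr ( \| G_n - \bz \| \leq r \mid \cG ) \leq C ( r/\sqrt{n} )^d \re^{- \| G^\circ - \bz \| / \sqrt{n}} , \]
which with~\eqref{eq:W} gives~\eqref{eq:concentration}. By the triangle inequality, Jensen's inequality, and~\eqref{eq:xi-var},
\[ \E \bigl[ \re^{- \| G_n \| / \sqrt{n}} \bigm| \cG \bigr] \geq \re^{-L} \re^{- \| G^\circ \| / \sqrt{n}} . \]
Combining the two displays, with $\bz = \0$, and using~\eqref{eq:W} again, we get~\eqref{eq:smooth}.
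\end{proof}

To bound the right-hand side of~\eqref{eq:smooth} we use the following result; see~\cite{DNPTV} for refinements.

\begin{lemma}[S\"oze {\cite[Lemma 4]{Soze}}]
\label{lem:soze}
There are absolute constants $c_0, C_0 \in (0,\infty)$ with the following property. Let $n \geq 2$, let $w_1, \ldots, w_n \in \R$ satisfy $\sum_i w_i = 0$ and $\sum_i w_i^2 = 1$, and let $\pi$ be a uniform random permutation of $\{1, \ldots, n\}$. Then, for all $y \in \R$,
\[ \Pr \biggl( \Bigl| \sum_{i=1}^n w_i \pi (i) - y \Bigr| \leq 1 \biggr) \leq \frac{C_0}{n} \re^{- c_0 |y| / n} . \]
\end{lemma}

\begin{lemma}
\label{lem:permute}
Let $n \geq 2$, let $\be$ be an $\cE_n$-measurable unit vector, and define $R_n >0$ by $R_n^2 := n + \sum_{i=1}^n ( \be \cdot X_i )^2$. Then
\[ \E \bigl[ \re^{- \| G_n \| / \sqrt{n}} \bigm| \cE_n \bigr] \leq C \left( \frac{1}{n} + \frac{\sqrt{n}}{R_n} \right) \exp \left\{ - \frac{c | \be \cdot S_n |}{R_n} \right\} . \]
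\end{lemma}
\begin{proof}
We may suppose that $c_0 \leq 1/4$. Condition on $\cE_n$, and set
\[ s := \be \cdot S_n, \quad g := \frac{(n+1) s}{2n}, \quad \sigma^2 := \sum_{i=1}^n \Bigl( \be \cdot X_i - \frac{s}{n} \Bigr)^2, \quad \tau := \max ( \sigma, \sqrt{n} ) . \]
By exchangeability, $\be \cdot G_n$ is distributed as $g + \sigma V/n$, where $V = \sum_i w_i \pi(i)$ is as in Lemma~\ref{lem:soze}; if $\sigma = 0$ we take $V=0$. We claim that
\begin{equation}
\label{eq:tau}
\E \bigl[ \re^{- | \be \cdot G_n | / \sqrt{n}} \bigm| \cE_n \bigr] \leq C \left( \frac{1}{n} + \frac{\sqrt{n}}{\tau} \right) \re^{- c_0 |s| / (4 \tau)} .
\end{equation}

Suppose first that $\sigma \geq \sqrt{n}$. Cover $\R$ by the intervals with centres $z_j = 2 j \sigma/n$, $j \in \Z$, and radius $\sigma/n$. Every point of the $j$th interval has modulus at least $|z_j|/2$. By Lemma~\ref{lem:soze}, the left-hand side of~\eqref{eq:tau} is at most
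\[ \frac{C_0}{n} \sum_{j \in \Z} \re^{- |z_j| / (2 \sqrt{n})} \re^{- c_0 | z_j - g | / \sigma}
\leq \frac{C_0}{n} \re^{- c_0 |g| / \sigma} \sum_{j \in \Z} \re^{- |z_j| / (4 \sqrt{n})}
\leq \frac{C}{n} \left( 1 + \frac{n^{3/2}}{\sigma} \right) \re^{- c_0 |g| / \sigma} . \]
Suppose instead that $\sigma < \sqrt{n}$. Summing Lemma~\ref{lem:soze} over $y \in 2\Z$ gives $\E \, \re^{c_0 |V| / (2n)} \leq C$, while
\[ \re^{- | g + \sigma V/n | / \sqrt{n}} \leq \re^{- c_0 | g + \sigma V/n | / (2\sqrt{n})} \leq \re^{- c_0 |g| / (2 \sqrt{n})} \re^{c_0 |V| / (2n)} . \]
Since $|g| \geq |s|/2$, we get~\eqref{eq:tau} in both cases.

Finally, $R_n^2 = n + \sigma^2 + s^2/n$, so $\tau \leq R_n \leq 2 \tau + |s|$. Thus $1/\tau \leq ( 2 + |s|/\tau ) / R_n$, and the factor $2 + |s|/\tau$ can be absorbed by halving the exponent in~\eqref{eq:tau}.
\end{proof}

We also record the form of the Borel--Cantelli lemma that we use to prove that events occur infinitely often.

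\begin{lemma}
\label{lem:BC}
Let $k_1 < k_2 < \cdots$ be integers, and let $A_j \in \cF_{k_{j+1}}$ and $B_j \in \cF_{k_j}$. Suppose that $\Pr (B_j) \geq 1/2$ and that $\Pr ( A_j \mid \cF_{k_j} ) \geq q_j$ on $B_j$, where $q_j \geq 0$ are constants with $\sum_j q_j = \infty$. Then $\Pr ( A_j \text{ i.o.} ) \geq 1/2$.
\end{lemma}
\begin{proof}
By L\'evy's conditional Borel--Cantelli lemma, it suffices to show that $\sum_j q_j \mathbf{1}_{B_j} = \infty$ with probability at least $1/2$. Otherwise the sum is bounded by a constant $K$ on an event $A$ with $\Pr (A) > 1/2$. Then $K \geq \sum_j q_j \Pr ( A \cap B_j ) \geq ( \Pr (A) - \frac12 ) \sum_j q_j$, a contradiction.
\end{proof}

\section{One dimension}
\label{sec:one-dimension}

In this section $d=1$. If $X$ is a non-zero constant, then $J<\infty$ and $G_n = (n+1)X/2$, so Theorem~\ref{thm:one} holds. We therefore suppose that $X$ is non-degenerate.

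For a scale $x \geq 1$, write $u := X/x$ and
\begin{gather*}
\delta := \E [ u \1{ |u| \leq 1} ], \quad \gamma := \E [ u^2 \1{ |u| \leq 1 } ], \quad H := \Pr ( |u| > 1 ), \quad p_\pm := \Pr ( 1 < \pm u \leq 2 ), \\
Q := \gamma + H, \qquad h := Q + | \delta |, \qquad T := 1/h, \qquad D := x h .
\end{gather*}
These are all functions of $x$, and we display the argument only when necessary. One should think of $T$ as the time that the walk takes to travel distance $x$, and of $D = x/T$ as the size of a step of $G_n$ at that time. Note that $\delta = \mu(x)/x$, that $h \to 0$ as $x \to \infty$, and that
\begin{equation}
\label{eq:Q-lower}
h \geq Q = v(x)/x^2 \geq v(1) / x^2 .
\end{equation}
Let $\DD := \{ 1, 2, 4, \ldots \}$. The integrand in~\eqref{eq:J} equals $Q/D^2$, so Lemma~\ref{lem:doubling} shows that
\begin{equation}
\label{eq:J-sum}
J \asymp \sum_{x \in \DD} \frac{xQ}{D^2} = \sum_{x \in \DD} \frac{Q}{x h^2} .
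\end{equation}

We first deal with transience.

\begin{lemma}
\label{lem:occupation}
Let $R_n^2 = n + \sum_{i=1}^n X_i^2$. For all $x \in \DD$ and $j \in \N$,
\[ \sum_{n \geq 1} \Pr ( x/2 < R_n \leq x, \, | S_n | \leq j x ) \leq C j^2 Q / h^2 . \]
\end{lemma}
\begin{proof}
Let $P_n$ denote the $n$th term, and let $u_i := (X_i/x) \1{ |X_i| \leq x }$. On $\{ R_n \leq x \}$ we have $X_i = x u_i$ for all $i \leq n$. By Markov's inequality and~\eqref{eq:Q-lower},
\[ P_n \leq \Pr \Bigl( \sum_{i \leq n} ( x^{-2} + u_i^2 ) > \tfrac14 \Bigr) \leq 4n ( x^{-2} + \gamma ) \leq C n Q . \]
So the terms with $n \leq 4j/h$ contribute at most $C j^2 Q/h^2$. For the other terms there are two cases.

If $|\delta| \leq Q$, then $h \leq 2Q$. Since $\re^{-y} \leq 1 - y/2$ on $[0,1]$,
\[ P_n \leq \Pr \Bigl( \sum_{i \leq n} \min ( 1, X_i^2/x^2 ) \leq 1 \Bigr) \leq \re \, ( 1 - Q/2 )^n , \]
and these bounds sum to at most $C/Q \leq 4C Q/h^2$.

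If $|\delta| > Q$, then $|\delta| > h/2$. For $n > 4j/h$, the event in question implies that $| \sum_{i \leq n} (u_i - \delta) | \geq n |\delta| - j \geq nh/4$. The summands are centred, bounded by $2$, and have variance at most $Q$, so their sum has fourth moment at most $4nQ + 3n^2 Q^2$. Hence
\[ \sum_{n > 4j/h} P_n \leq C \sum_{n > 4/h} \left( \frac{Q}{n^3 h^4} + \frac{Q^2}{n^2 h^4} \right) \leq C \left( \frac{Q}{h^2} + \frac{Q^2}{h^3} \right) \leq \frac{2CQ}{h^2} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(ii)]
Fix $r \geq 1$. By Lemmas~\ref{lem:smooth} and~\ref{lem:permute}, for all large $n$,
\[ \Pr ( | G_n | \leq r ) \leq C r n^{-3/2} + C r \, \E \bigl[ R_n^{-1} \re^{- c |S_n| / R_n} \bigr] . \]
Split the expectation according to the values of $x \in \DD$ and $j \in \N$ for which $x/2 < R_n \leq x$ and $j-1 \leq |S_n|/x < j$. Lemma~\ref{lem:occupation} and~\eqref{eq:J-sum} give
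\[ \sum_{n \geq 1} \E \bigl[ R_n^{-1} \re^{- c |S_n| / R_n} \bigr] \leq C \sum_{x \in \DD} \sum_{j \geq 1} \frac{\re^{-c(j-1)}}{x} \, \frac{j^2 Q}{h^2} \leq C J . \]
If $J<\infty$ the probabilities are thus summable, and the Borel--Cantelli lemma applies.
\end{proof}

The rest of the section is devoted to recurrence. We aim to show that, at times of order $T(x)$, the process $G_n$ changes sign with probability of order at least $Q/h$, and that in doing so it hits a given interval with probability of order at least $1/(1+D)$. The first assertion cannot hold at every scale, as the case $X \geq 0$ shows. However, at scales where it fails, a suitable version of $D$ must grow, and so these scales can be discarded by a telescoping argument. Define
\[ \Lambda_\pm (x) := x \left( \pm \delta + \frac{H - \gamma}{2} \right), \qquad \Lambda (x) := \max \{ \Lambda_+ (x), \Lambda_- (x), xQ/4 \} , \]
and call the scales in the following set \emph{active}:
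\[ \cA := \{ x \in \DD : \Lambda (2x) < \Lambda (x) + x Q(x) / 16 \} . \]
Replacing $X$ by $-X$ does not change $\cA$.

\begin{lemma}
\label{lem:active}
\begin{itemize}
\item[(i)] If $J = \infty$, then $\displaystyle \sum_{x \in \cA} \frac{Q}{h (1+D)} = \infty$.
\item[(ii)] If $x \in \cA$ and $\delta \geq 0$, then at least one of the following holds:
\[ \textup{(a)} \ \ \delta \leq 3\gamma/4 \text{ and } \gamma \geq h/4; \qquad \textup{(b)} \ \ p_- \geq Q/32 \text{ and } \delta + p_+ \geq h/33 . \]
\item[(iii)] List $\cA$ as $x_1 < x_2 < \cdots$. For each $K<\infty$ there is $q \in \N$ such that $T ( x_{i+q} ) \geq K T (x_i)$ for all $i$ for which $x_{i+q}$ is defined.
\end{itemize}
\end{lemma}
\begin{proof}
We have $xQ \leq 4 \Lambda$ and $x |\delta| \leq \Lambda + xQ/2 \leq 3 \Lambda$, so $D/7 \leq \Lambda \leq D$. Next, $\Lambda_\pm (x) = x \, \E f ( \pm u )$, where $f(y) = y - y^2/2$ for $|y| \leq 1$ and $f(y) = 1/2$ for $|y|>1$. Thus $\Lambda_\pm (2x) - \Lambda_\pm (x) = x \, \E g ( \pm u )$, where
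\[ g(y) := 2 f(y/2) - f(y) = \begin{cases} y^2/4 & \text{if } |y| \leq 1, \\ y - y^2/4 - 1/2 & \text{if } 1 < |y| \leq 2, \\ 1/2 & \text{if } |y| > 2 . \end{cases} \]
Here $|g(y)| \leq 4 \min (1,y^2)$ and $g(y) \geq \frac14 \min (1,y^2) - 4 \cdot \1{ -2 \leq y < -1 }$. Since also $0 \leq Q(2x) \leq Q(x)$, it follows that
\begin{equation}
\label{eq:Lambda}
| \Lambda (2x) - \Lambda (x) | \leq 4 x Q, \qquad \Lambda_\pm (2x) - \Lambda_\pm (x) \geq x ( Q/4 - 4 p_\mp ) .
\end{equation}

(i) Write $\chi (x) := Q / ( h (1+D) ) = xQ / ( D (1+D) )$. Let $F(y) := \log ( 1 + 1/y )$, so that $F > 0$ and $F'(y) = -1/(y(1+y))$. By Lemma~\ref{lem:doubling}, $\Lambda (2x) \asymp \Lambda (x) \asymp D(x)$. The mean value theorem, the definition of $\cA$, and~\eqref{eq:Lambda} then give, for $x \in \DD$,
\[ F ( \Lambda (x) ) - F ( \Lambda (2x) ) \geq \begin{cases} c \chi (x) & \text{if } x \notin \cA, \\ - C \chi (x) & \text{if } x \in \cA . \end{cases} \]
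Summing, we obtain, for every $y \in \DD$,
\[ F ( \Lambda (y) ) + c \sum_{x \in \DD \setminus \cA, \, x < y} \chi (x) \leq F ( \Lambda (1) ) + C \sum_{x \in \cA} \chi (x) . \]
Suppose that the right-hand side is finite. Then $\sum_{x \in \DD} \chi (x) < \infty$. Also $F(\Lambda)$ is bounded on $\DD$, so $\inf_{\DD} D > 0$. Hence $xQ/D^2 \leq C \chi$ on $\DD$, and $J < \infty$ by~\eqref{eq:J-sum}.

(ii) Since $\delta \geq 0$, either $\Lambda = xQ/4$ or $\Lambda = \Lambda_+$. In the first case $\Lambda_+ \leq xQ/4$, that is, $4 \delta + H \leq 3 \gamma$, which implies~(a). In the second case $\Lambda_- = \Lambda - 2x\delta$, so~\eqref{eq:Lambda} and the fact that $x \in \cA$ give
\[ Q/4 - 4 p_- < Q/16, \qquad - 2 \delta + Q/4 - 4 p_+ < Q/16 . \]
Hence $p_- \geq Q/32$ and $\delta + p_+ \geq Q/32$. The latter implies that $33 ( \delta + p_+ ) \geq Q + \delta = h$.

(iii) Let $h^* := |\delta| + \gamma + p_+ + p_-$. By (ii), applied to $X$ or to $-X$, we have $h \leq 33 h^*$ on $\cA$. Fix $x \in \DD$. For $y \geq x$,
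\[ | \delta (y) | \leq (x/y) | \delta (x) | + \E [ ( |X|/y ) \1{ x < |X| \leq y } ] . \]
Summing geometric series over $y \in \DD$ with $y \geq x$, we find
\[ \sum_y | \delta (y) | \leq 2 | \delta (x) | + 2 H(x), \quad \sum_y \gamma (y) \leq \tfrac43 Q(x), \quad \sum_y ( p_+ (y) + p_- (y) ) = H(x) . \]
Thus $\sum_y h^* (y) \leq 5 h(x)$, and so $\sigma_i := \sum_{j \geq i} h(x_j) \leq 165 h(x_i)$. Consequently $\sigma_{i+1} \leq \frac{164}{165} \sigma_i$, and $h ( x_{i+q} ) \leq \sigma_{i+q} \leq 165 ( \frac{164}{165} )^q h (x_i)$.
\end{proof}

We next show that at an active scale $Y_n$ can take large values of both signs. Truncation at $x$ and Kolmogorov's inequality give, for $0 < t \leq 1$,
\begin{equation}
\label{eq:maximal}
\Pr \Bigl( \max_{i \leq n} |X_i| > x \ \text{ or } \ \max_{i \leq n} | S_i - i \delta x | > t x \Bigr) \leq n H + n \gamma / t^2 \leq n Q / t^2 .
\end{equation}
From now on, $\alpha := 10^{-3}$.

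\begin{lemma}
\label{lem:crossing}
There are constants $b \geq 1$ and $c>0$ such that, for all sufficiently large $x \in \cA$, there exist an integer $\ell \leq bT$ and an event $\cC \in \cF_\ell$ with $\Pr ( \cC ) \geq c Q/h$ on which
\begin{equation}
\label{eq:crossing}
\max_{j \leq \ell} | S_j | \leq b x, \quad \text{and} \quad \pm Y_{j_\pm} \geq 2 \alpha x ( T + j_\pm ) \text{ for some } j_+, j_- \in \{ 1, \ldots, \ell \} .
\end{equation}
\end{lemma}
\begin{proof}
By symmetry we may suppose that $\delta \geq 0$. Let $\eta := 10^{-7}$.

\emph{Case 1: $Q < \eta h$.} Here the drift dominates, and we reverse it by a single jump. We have $1 - \eta \leq \delta T \leq 1$. Alternative~(a) of Lemma~\ref{lem:active}(ii) is impossible, so $p_- \geq Q/32$. Take $\ell = \lfloor T \rfloor$. For an integer $j \in (T/8, T/4]$, let $\cC_j$ be the event that $-2x \leq X_j < -x$, that the other $\ell -1$ increments have modulus at most $x$, and that, for each $i \leq \ell-1$, the sum of the first $i$ of these others is within $\alpha x$ of $i \delta x$. The $\cC_j$ are disjoint, and~\eqref{eq:maximal} gives $\Pr ( \cC_j ) \geq ( 1 - \eta/\alpha^2 ) p_- \geq p_-/2$. So $\cC := \bigcup_j \cC_j$ has probability at least $c T Q = cQ/h$.

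On $\cC_j$ we have $|S_i| \leq 4x$ and $S_i \leq ( i \delta + \alpha - \1{ i \geq j } ) x$ for $i \leq \ell$, while $S_i \geq ( i \delta - \alpha ) x$ for $i < j$. With $j_+ = \lfloor T/8 \rfloor$ and $j_- = \ell$ we get, as $x \to \infty$,
\[ \frac{Y_{j_+}}{xT} \geq \frac{1-\eta}{128} - \frac{\alpha}{8} - o(1) \geq 4 \alpha, \qquad \frac{Y_{j_-}}{xT} \leq \frac12 + \alpha - \frac34 + o(1) \leq - 4 \alpha . \]
This gives~\eqref{eq:crossing}.

\emph{Case 2: $Q \geq \eta h$.} Here we use a change of measure. Let $K := 64/\eta$, and set
\[ w_+ := (1+u) \1{ |u| \leq 1 } + \1{ 1 < u \leq 2 }, \quad w_- := (1-u) \1{ |u| \leq 1 } + K \1{ -2 \leq u < -1 } . \]
Under either alternative of Lemma~\ref{lem:active}(ii),
\[ \E [ u w_+ ] \geq \delta + \gamma + p_+ \geq h/33, \qquad \E [ u w_- ] \leq \delta - \gamma - K p_- \leq - h/16 ; \]
for the last inequality in case~(b), note that $K p_- \geq 2h$. Furthermore,
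\[ | \E [ u w_\pm ] | \leq 2Kh, \qquad \E [ u^2 w_\pm ] \leq 4 K h, \qquad \E [ ( w_\pm - 1 )^2 ] \leq K^2 h . \]
In particular $\E w_\pm \in [1/2,2]$ for large $x$. Let $\nu_\pm$ be the law of $X$ reweighted by $w_\pm / \E w_\pm$. Under $\nu_\pm$, the variable $u$ has mean $\pm \theta_\pm h$, with $1/66 \leq \theta_\pm \leq 4K$, and variance at most $8Kh$.

Fix $\kappa \in \N$ with $\kappa^2/132 \geq 4K (1+\kappa) + 1$. For a constant $s_0 \geq 1$, let $\ell_1 := \lceil s_0 T \rceil$, $\ell := (1+\kappa) \ell_1$, and $s := \ell_1 h$, so that $s_0 \leq s \leq s_0 + 1$ for large $x$. Under $\tilde \Pr$, let $X_1, \ldots, X_\ell$ be independent, the first $\ell_1$ with law $\nu_+$ and the rest with law $\nu_-$. Then
\[ \tilde \E Y_{\ell_1} \geq \frac{x \ell_1 s}{132}, \qquad \tilde \E Y_\ell \leq x h \left( \theta_+ \ell_1 \ell - \frac{\theta_- \kappa^2 \ell_1^2}{2} \right) \leq - x \ell_1 s . \]
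By Kolmogorov's inequality, the event
\[ \cC := \Bigl\{ \max_{j \leq \ell} | S_j - \tilde \E S_j | \leq x \sqrt{ 16 K (1+\kappa) s } \Bigr\} \]
has $\tilde \Pr ( \cC ) \geq 1/2$. On $\cC$ we have $| Y_j - \tilde \E Y_j | \leq C x \ell_1 \sqrt{s}$ and $|S_j| \leq C x s$ for all $j \leq \ell$, and also $2 \alpha x ( T + \ell ) \leq C x \ell_1$, where $C$ does not depend on $s_0$. So we may fix $s_0$, and then $b$, so large that $\ell \leq bT$ and~\eqref{eq:crossing} holds on $\cC$, with $j_+ = \ell_1$ and $j_- = \ell$.

The density $Z$ of $\tilde \Pr$ with respect to $\Pr$ on $\cF_\ell$ satisfies $\E [ Z^2 ] \leq ( 1 + 4 K^2 h )^\ell \leq \re^{4K^2 b}$. By the Cauchy--Schwarz inequality, $\Pr ( \cC ) \geq \tilde \Pr ( \cC )^2 / \E [ Z^2 ] \geq c \geq cQ/h$.
\end{proof}

A change of sign need not bring $G_n$ near a given point, because the steps of $G_n$ may be large. We deal with this by using~\eqref{eq:swap} to translate the whole crossing by a random amount. Let $a := \alpha^2/100$.

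\begin{lemma}
\label{lem:hitting}
Fix $z \in \R$ and $\eps >0$. There is $c>0$ such that, for all sufficiently large $x \in \cA$ with $D \leq x^{1/4}$, there exist integers $n_0, n_2$ with $aT/2 \leq n_0 < n_2 \leq (b+1) T$, and an event $B \in \cF_{n_0}$ with $\Pr (B) \geq 1/2$, such that
\[ \Pr \Bigl( \min_{n_0 < n \leq n_2} | G_n - z | \leq \eps \Bigm| \cF_{n_0} \Bigr) \geq \frac{c Q}{h (1+D)}, \text{ on } B . \]
\end{lemma}
\begin{proof}
Let $r := C_1$ be the constant in Lemma~\ref{lem:signs}(ii) with $K=1$. Fix $\beta \in (0,a/8]$ so small that
\begin{equation}
\label{eq:beta}
\beta r / a \leq \eps \quad \text{and} \quad (4L+1) \sqrt{ \beta / v(1) } \leq \alpha / \beta .
\end{equation}
With $\ell$ as in Lemma~\ref{lem:crossing}, set
\[ n_1 := \lfloor aT \rfloor, \quad m := \lfloor \beta T \rfloor, \quad n_0 := n_1 - 2m, \quad n_2 := n_1 + \ell , \]
and define $\xi$, $\cG$, $\cW$ and $Y^\circ_n$ as in Section~\ref{sec:local}. Consider the events
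\[ B := \Bigl\{ \max_{j \leq n_0} |S_j| \leq \frac{\alpha x}{2} \Bigr\}, \quad
B' := \Bigl\{ \max_{n_0 \leq j \leq n_1} |S_j - S_{n_0}| \leq \frac{\alpha x}{2} \Bigr\} \cap \cW \cap \{ |\xi| \leq 4 L \sqrt{m} \} , \]
and let $\cC'$ be the event $\cC$ for the increments $X_{n_1+1}, X_{n_1+2}, \ldots$. These three events depend on disjoint blocks of increments. Since $n_1 |\delta| \leq \alpha/4$, the bound~\eqref{eq:maximal} with $t = \alpha/4$ shows that each of the two conditions on maxima fails with probability at most $16a/\alpha^2 < 1/5$. With~\eqref{eq:xi-var} and~\eqref{eq:W}, this gives $\Pr (B) \geq 1/2$ and $\Pr (B') \geq 1/2$ for large $x$.

For $n_1 \leq n \leq n_2$, define the $\cG$-measurable points $t_n := (2/m) ( zn - Y_n^\circ )$. Then
\begin{equation}
\label{eq:t}
Y_n - zn = \frac{m}{2} ( \xi - t_n ) .
\end{equation}
Let $\omega := 4 (b+2) D/\beta + 3r$, and let $E \in \cG$ be the event that $\cW$ occurs and
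\[ \min_n t_n \leq - \sqrt{m}, \qquad \max_n t_n \geq \sqrt{m}, \qquad \max_{n_1 \leq n < n_2} | t_{n+1} - t_n | \leq \omega . \]
We claim that $B \cap B' \cap \cC' \subseteq E$ for large $x$. On $B \cap B'$ we have $|S_{n_1}| \leq \alpha x$ and $|Y_{n_1}| \leq \alpha x T$. Also $Y_{n_1 + j} = Y_{n_1} + j S_{n_1} + Y'_j$, where $Y'$ is the integrated walk of the increments after time $n_1$. So on $B \cap B' \cap \cC'$, by~\eqref{eq:crossing}, we have $\pm Y_{n_1 + j_\pm} \geq \alpha x T$. For large $x$ we have $|z| n_2 \leq \alpha x T/2$, and then~\eqref{eq:t} gives
\[ \mp t_{n_1 + j_\pm} \geq \frac{\alpha x T}{m} - 4 L \sqrt{m} \geq \frac{\alpha x}{\beta} - 4 L \sqrt{m} \geq \sqrt{m} , \]
where the last step uses~\eqref{eq:beta} and the bound $m \leq \beta x^2 / v(1)$ from~\eqref{eq:Q-lower}. Moreover, $| t_{n+1} - t_n | = (2/m) | z - S_{n+1} | \leq (2/m) (b+2) x \leq \omega$. This proves the claim, and so
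\begin{equation}
\label{eq:E}
\Pr ( E \mid \cF_{n_0} ) \geq \Pr (B') \Pr ( \cC ) \geq c Q/h, \text{ on } B .
\end{equation}

Since $D \leq x^{1/4}$, we have $T \geq x^{3/4}$, and hence $\omega \leq \sqrt{m}$ for large $x$. The interval $[-\sqrt{m}, \sqrt{m}]$ contains $\lfloor \sqrt{m}/\omega \rfloor$ non-overlapping intervals of length $2\omega$. On $E$, the closed middle half of each of them contains some $t_n$. Choose one such point in each. The chosen points are more than $2r$ apart, so Lemma~\ref{lem:signs}(ii) yields
\[ \Pr \Bigl( \min_n | \xi - t_n | \leq r \Bigm| \cG \Bigr) \geq \frac{\sqrt{m}}{2 \omega} \cdot \frac{c_1 r}{\sqrt{m}} \geq \frac{c}{1+D}, \text{ on } E . \]
If $| \xi - t_n | \leq r$, then $| G_n - z | \leq mr/(2n_1) \leq \beta r/a \leq \eps$, by~\eqref{eq:t} and~\eqref{eq:beta}. Since $\cF_{n_0} \subseteq \cG$, the result follows from~\eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}(i)]
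Suppose that $J = \infty$, and fix $z \in \R$ and $\eps>0$. The scales with $D > x^{1/4}$ contribute at most $\sum_{x \in \DD} x^{-1/4} < \infty$ to the divergent series in Lemma~\ref{lem:active}(i). Take $q$ from Lemma~\ref{lem:active}(iii) with $K = 2(b+1)/a$, and split $x_1, x_2, \ldots$ according to the residue of the index modulo $q$. For at least one residue class, the series still diverges when restricted to those scales in the class to which Lemma~\ref{lem:hitting} applies. For these scales the time intervals $(n_0, n_2]$ are disjoint and increasing. Lemmas~\ref{lem:hitting} and~\ref{lem:BC} therefore give $\Pr ( | G_n - z | \leq \eps \text{ i.o.} ) \geq 1/2$.

A permutation of finitely many increments changes $Y_n$ by the same amount for all large $n$, and hence changes $G_n$ by $O(1/n)$. By the Hewitt--Savage zero--one law, $\liminf_n | G_n - z |$ is a.s.\ constant. The constant is at most $\eps$ for every $\eps>0$, so it is $0$. Applying this to all rational $z$ completes the proof.
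\end{proof}

\section{Transience and rate of escape}
\label{sec:transience}

In this section $d \geq 2$. Without moment assumptions there is no useful bound on the steps of $G_n$, so we cannot interpolate along a subsequence as in~\cite{LW}. Instead we count visits to a ball, weighting each visit by the speed at which it is made. Lemma~\ref{lem:permute} shows that a high speed makes a visit correspondingly unlikely.

\begin{proposition}
\label{prop:block}
Suppose that $X$ is non-degenerate. For all $N \geq 4$ and $1 \leq r \leq \sqrt{N}$,
\[ \Pr \Bigl( \min_{N \leq n \leq 2N} \| G_n \| \leq r \Bigr) \leq C ( r / \sqrt{N} )^{d-1} . \]
\end{proposition}
\begin{proof}
Set $\rho := 2Nr$ and $\Theta_n := \min ( 1, \| S_n \| / \rho )$. Suppose that $\| G_{n_1} \| \leq r$ for some $n_1 \in [N,2N]$, so that $\| Y_{n_1} \| \leq \rho$. If $\| Y_N \| > 2 \rho$, let $n_0$ be the last time before $n_1$ at which $\| Y_{n_0} \| > 2\rho$. Then $\| Y_n \| \leq 2 \rho$ for $n_0 < n \leq n_1$, and
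\[ \sum_{n_0 < n \leq n_1} \| S_n \| \geq \| Y_{n_1} - Y_{n_0} \| > \rho, \quad \text{so that} \quad \sum_{n_0 < n \leq n_1} \Theta_n \geq 1 . \]
For $n \geq N$, the bound $\| Y_n \| \leq 2\rho$ implies that $\| G_n \| \leq 4r$. Hence
\begin{equation}
\label{eq:entrance}
\Pr \Bigl( \min_{N \leq n \leq 2N} \| G_n \| \leq r \Bigr) \leq \Pr ( \| G_N \| \leq 4r ) + \sum_{n=N+1}^{2N} \E [ \Theta_n \1{ \| G_n \| \leq 4r } ] .
\end{equation}
Apply Lemma~\ref{lem:permute} with $\be$ in the direction of $S_n$. Since $y \re^{-cy}$ is bounded on $[0,\infty)$, on $\{ S_n \neq \0 \}$ we get
\[ \Theta_n \, \E \bigl[ \re^{- \| G_n \| / \sqrt{n}} \bigm| \cE_n \bigr] \leq C \Theta_n \left( \frac{1}{n} + \frac{\sqrt{n}}{\| S_n \|} \right) \leq C \left( \frac{1}{n} + \frac{\sqrt{n}}{\rho} \right) \leq \frac{C}{r \sqrt{N}} . \]
On $\{ S_n = \0 \}$ the left-hand side vanishes. So, by Lemma~\ref{lem:smooth}, the right-hand side of~\eqref{eq:entrance} is at most
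\[ C ( r/\sqrt{N} )^d \left( 1 + \frac{N}{r \sqrt{N}} \right) + C N \re^{-cN} \leq C ( r/\sqrt{N} )^{d-1} . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}(i)]
Suppose first that $X$ is supported on an affine hyperplane, so that $\be \cdot X = y$ a.s.\ for some unit vector $\be$ and $y \in \R$. By~(D), $y \neq 0$. Then $\| G_n \| \geq |y| n/2$, and the result follows because $\psi$ is bounded.

Otherwise $X$ is non-degenerate. Since $\psi$ is monotone, the hypothesis is equivalent to $\sum_k \psi (2^k)^{d-1} < \infty$; in particular $\psi (n) \to 0$. Fix $A >0$. For $N = 2^k$ let $r_k := \max \{ 1, 2A \sqrt{N} \psi (N) \}$, which is at most $\sqrt{N}$ for large $k$. By Proposition~\ref{prop:block}, for such $k$,
\[ \Pr \bigl( \| G_n \| \leq A n^{1/2} \psi (n) \text{ for some } n \in [N,2N] \bigr) \leq C 2^{-k(d-1)/2} + C ( 2A \psi (2^k) )^{d-1} . \]
This is summable in $k$. The Borel--Cantelli lemma gives the result, as $A$ was arbitrary.
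\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:escape}(ii)]
Assumption~(M) implies that $X$ is non-degenerate. Fix $\eps \in (0,1)$ and let $\rho_k := \eps \min \{ 1, \psi (2^{k+1}) \}$, so that $\sum_k \rho_k^{d-1} = \infty$. We may choose a set $I$ of integers, all of the same parity, such that $\rho_k \geq k^{-2}$ on $I$ and $\sum_{k \in I} \rho_k^{d-1} = \infty$. For large $k \in I$, set
\[ N := 2^k, \qquad n_0 := N/2, \qquad m := N/4, \qquad r := \rho_k \sqrt{m} , \]
and use the notation of Section~\ref{sec:local}. For $N \leq n \leq 2N$ let $\bt_n := - (2/m) Y_n^\circ$, so that $Y_n = (m/2) ( \xi - \bt_n )$.

By Kolmogorov's inequality, fix $K_0$ such that $\Pr ( \max_{j \leq 2N} \| S_j \| > K_0 \sqrt{N} ) \leq 1/10$ for all $N$, and let $B_k := \{ \max_{j \leq n_0} \| S_j \| \leq K_0 \sqrt{N} \}$. On $B_k$, for a small enough constant $c'>0$ and all large $k$, each of the four events
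\[ \Bigl\{ \max_{j \leq 2N} \| S_j \| \leq 2 K_0 \sqrt{N} \Bigr\}, \quad \cW, \quad \{ \| \xi \| \leq 4L \sqrt{m} \}, \quad \{ \| Y_{2N} - Y_N \| \geq c' N^{3/2} \} \]
has conditional probability at least $9/10$ given $\cF_{n_0}$. For the second and third we use~\eqref{eq:W} and~\eqref{eq:xi-var}. For the fourth we use~\eqref{eq:concentration} and the identity $Y_{2N} - Y_N = N ( S_N + G'_N )$, where $G'_N$ is a copy of $G_N$ independent of $\cF_N$.

Let $K := 4L + 64 K_0$. The intersection of the four events is contained in the event $E \in \cG$ that $\cW$ occurs and
\[ \max_n \| \bt_n \| \leq K \sqrt{m}, \qquad \max_{N \leq n < 2N} \| \bt_{n+1} - \bt_n \| \leq K / \sqrt{m}, \qquad \| \bt_{2N} - \bt_N \| \geq c' \sqrt{m} . \]
Thus $\Pr ( E \mid \cF_{n_0} ) \geq 1/2$ on $B_k$. Since $\rho_k \geq k^{-2}$, for large $k$ we have $K/\sqrt{m} \leq r$ and $\rho_k^d \geq C_K m^{-1/2}$. On $E$, projecting the points $\bt_n$ onto the direction of $\bt_{2N} - \bt_N$, we can select at least $\max \{ 1, \lfloor c'/(4\rho_k) \rfloor \} \geq c' / (8 \rho_k)$ of them that are at mutual distances at least $3r$. Lemma~\ref{lem:signs}(ii), applied to each selected point, shows that the event $A_k := \{ \min_n \| \xi - \bt_n \| \leq r \}$ has $\Pr ( A_k \mid \cG ) \geq c \rho_k^{d-1}$ on $E$. Hence
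\[ \Pr ( A_k \mid \cF_{N/2} ) \geq c \rho_k^{d-1} / 2, \text{ on } B_k . \]
Now $A_k \in \cF_{2N}$, and the intervals $(N/2, 2N]$ are disjoint for $k \in I$. By Lemma~\ref{lem:BC}, $A_k$ occurs i.o.\ with probability at least $1/2$.

On $A_k$ there is some $n \in [N,2N]$ with $\| G_n \| \leq r/8 \leq \eps n^{1/2} \psi (n)$, and this $n$ has $\psi (n) \geq k^{-2} \geq 1/n$ when $k$ is large. Let $\zeta$ be the lower limit of $\| G_n \| / ( n^{1/2} \psi (n) )$ along those $n$ for which $\psi (n) \geq 1/n$. We have shown that $\Pr ( \zeta \leq \eps ) \geq 1/2$. A finite permutation of the increments changes $G_n$ by $O(1/n)$, and so does not change $\zeta$. By the Hewitt--Savage law $\zeta$ is a.s.\ constant, and $\zeta = 0$ because $\eps$ was arbitrary.
\end{proof}

\appendix
\section{Truncated moments and characteristic functions}
\label{sec:appendix}

Here $d=1$ and $\Pr (X=0) < 1$, and we use the notation of Section~\ref{sec:one-dimension}.

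\begin{lemma}
\label{lem:doubling}
If $1 \leq x \leq y \leq 2x$, then $Q(x)/4 \leq Q(y) \leq Q(x)$ and $D(x)/7 \leq D(y) \leq 4 D(x)$.
\end{lemma}
\begin{proof}
The function $Q$ is non-increasing, and $x^2 Q(x) = v(x)$ is non-decreasing. This gives the first statement, and also $xQ(x)/2 \leq y Q(y) \leq 2 x Q(x)$. Moreover $| \mu (y) - \mu (x) | \leq 2 x H(x) \leq 2xQ(x)$. Since $D(x) = xQ(x) + | \mu (x) |$, it follows that $| D(y) - D(x) | \leq 3 x Q(x)$, which is at most $3 D(x)$ and also at most $6 y Q(y) \leq 6 D(y)$.
\end{proof}

We use the criterion of Ornstein~\cite{Ornstein} and Stone~\cite{Stone}: a non-trivial random walk on $\R$ whose increments have characteristic function $\varphi$ is recurrent if and only if
\begin{equation}
\label{eq:OS}
\int_0^{\eps} \Real \frac{1}{1 - \varphi (t)} \, \ud t = \infty
\end{equation}
for some, equivalently all, sufficiently small $\eps >0$.

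\begin{proof}[Proof of Corollary~\ref{cor:one}]
(i) Let $\varphi$ be the characteristic function of $UX$. With $t = 1/x$ and $u = X/x$,
\[ \Real ( 1 - \varphi (t) ) = \E \left[ 1 - \frac{\sin u}{u} \right] \asymp Q(x), \qquad \Imag \varphi (t) = \E \left[ \frac{1 - \cos u}{u} \right] = \frac{\delta (x)}{2} + O ( Q(x) ) , \]
where the integrands are extended continuously to $u=0$. Hence $| 1 - \varphi (t) | \asymp h(x)$, and the integrand in~\eqref{eq:OS} is comparable to $Q(x)/h(x)^2$. Since $| \ud t | = x^{-2} \, \ud x$, condition~\eqref{eq:OS} is equivalent to $J = \infty$. Now apply Theorem~\ref{thm:one}.

(ii) The variable $UX$ is integrable with mean $\frac12 \E X$. By the Chung--Fuchs theorem and the strong law of large numbers, the corresponding walk is recurrent if and only if $\E X = 0$. So (ii) follows from~(i).

(iii) Now let $\varphi$ be the characteristic function of $X$. Since $| \re^{iy} - 1 - i y \1{ |y| \leq 1 } | \leq 2 \min (1,y^2)$, we have $| 1 - \varphi (t) | \leq 2 h (1/t)$. By Lemma~\ref{lem:doubling}, this is at most $C h(x)$ for $1/(2x) \leq t \leq 1/x$. Also $\int_{1/2}^1 ( 1 - \cos sy ) \, \ud s \geq c \min (1,y^2)$ for all $y \in \R$. Therefore, for large $x$,
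\[ \int_{1/(2x)}^{1/x} \Real \frac{1}{1 - \varphi (t)} \, \ud t \geq \frac{c}{h(x)^2} \int_{1/(2x)}^{1/x} \E [ 1 - \cos tX ] \, \ud t \geq \frac{c Q(x)}{x h(x)^2} . \]
If $G_n$ is recurrent, then $J = \infty$. Summing over $x \in \DD$ and using~\eqref{eq:J-sum}, we get~\eqref{eq:OS}.
\end{proof}

\end{document}
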